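\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nall}{n^{\mathrm{all}}}
\newcommand{\nstd}{n^{\mathrm{std}}}

\title{The price of function values\\ in high-dimensional approximation of random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

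\begin{document}
\maketitle

\begin{abstract}
We study how many point values are needed to recover a $d$-parametric random field of tensor product-type with a fixed relative mean square error, as $d\to\infty$. For a class of fields that includes the Brownian sheet, we show that the least squared error obtainable from $n$ values equals the sum of the normalized eigenvalues not exceeding $1/n$, up to $O(d^{-1/2})$ uniformly in $n$. Consequently, the number of values needed exceeds the number of Karhunen--Lo\`eve terms needed by a factor of exact order $\sqrt d$. For a class of periodic fields we also find the exact constant, and prove that volume sampling is asymptotically optimal among all designs. The lower bounds rest on a trace inequality for Schur products.
\end{abstract}

\section{Introduction and set-up}

Let $T$ be $[0,1]$ or $(0,1)$, and let
\[
\cK(s,t)=\sum_{j}\lambda_j^2\varphi_j(s)\varphi_j(t),\qquad s,t\in T,
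\]
be a covariance function. Here the real functions $\varphi_j$ are orthonormal in $L_2(T)$, there are infinitely many $\lambda_j>0$, the series converges at every point, and $\Lambda=\sum\lambda_j^2<\infty$. Let $X$ be a centered field on $T^d$ with covariance $\prod_{l=1}^d\cK(s_l,t_l)$, so that $\EE\|X\|_2^2=\Lambda^d$. Put
\[
p_j=\lambda_j^2/\Lambda,\qquad u_j=-\log p_j,\qquad
p_\bk=\prod_{l=1}^d p_{k_l},\qquad u_\bk=\sum_{l=1}^d u_{k_l}.
\]
The $p_\bk$ are the normalized eigenvalues of $X$.

Fix $\e\in(0,1)$. If arbitrary linear functionals of $X$ may be observed, the information complexity $\nall(\e,d)$ is the least number of Karhunen--Lo\`eve terms giving relative error at most $\e$. It is thus the least cardinality of a set of indices of $p$-mass at least $1-\e^2$. In practice one observes values of the field. For a \emph{design} $\mathbf t=(t^1,\dots,t^n)$ in $T^d$ define
\[
e(\mathbf t)^2=\Lambda^{-d}\inf_{a_i\in L_2(T^d)}\EE\Big\|X-\sum_{i=1}^nX(t^i)a_i\Big\|_2^2 ,
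\]
and put $e(n,d)=\inf_{\mathbf t}e(\mathbf t)$ and $\nstd(\e,d)=\min\{n:e(n,d)\le\e\}$. For Gaussian $X$, neither nonlinear reconstruction nor an adaptive choice of the $n$ points reduces $e(n,d)$; see \cite{TWW}.

The quantity $\nall$ is well understood. Following Lifshits and Tulyakova \cite{LT}, regard $(p_\bk)$ as a probability distribution, and let $S_d$ be the random variable $u_\bk$. It is a sum of $d$ independent copies of a nondegenerate variable. Suppose that
\begin{equation}\label{mom}
\sum_j p_ju_j^2<\infty,
\end{equation}
and define $H$, $\cE$, $\sigma>0$ and $q$ by
\[
H=\log\cE=\sum_j p_ju_j,\qquad 4\sigma^2=\sum_jp_j(u_j-H)^2,\qquad 1-\Phi(q/\sigma)=\e^2 .
\]
Here $\Phi$ and $\phi$ denote the standard normal distribution function and density. It was shown in \cite{LT} that $\log\nall=d\log\cE+2q\sqrt d+o(\sqrt d)$. Under a third moment condition, Serdyukova \cite[Chapter 3]{S} obtained the order
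\[
\nall(\e,d)\asymp \cE^de^{2q\sqrt d}\,d^{-1/2}.
\]
Khartov \cite{Kh} treated more general tensor products.

Much less is known about $\nstd$. The two kinds of information are equivalent for the usual notions of tractability; see \cite{HWW}, \cite[Chapter 24]{NW} and \cite{LW}. For instance, Lu and Wang \cite{LW} prove that $\nstd(\e,d)\le C_\omega(\nall(\e/4,d)+1)^{1+\omega}$ for every $\omega>0$. Such comparisons change the error level, and in the present regime this costs a factor $e^{c\sqrt d}$. Volume sampling \cite{DRVW,DKM,BBC} gives much better upper bounds. From below, we know of no earlier estimate for these fields that improves the order of the trivial bound $\nstd\ge\nall$.

The closest lower bounds belong to the worst case setting. Using Vyb\'iral's version of the Schur product theorem \cite{V}, Hinrichs, Krieg, Novak and Vyb\'iral \cite{HKNV} found a logarithmic gap between the two kinds of information for univariate spaces of small smoothness; see also \cite{KV}. Their argument bounds the error for one functional, the integral. Here we have to bound the errors for exponentially many Karhunen--Lo\`eve coefficients simultaneously, and to do so with a total precision of order $d^{-1/2}$.

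\section{Main results: the intractability rate for function values}

For $\beta\ge1$ let $\mathcal F_\beta$ be the space of functions $\sum_jc_jp_j^{\beta/2}\varphi_j$ on $T$ with $c\in\ell_2$. These series converge at every point. The space $\mathcal F_1$ is the reproducing kernel Hilbert space of $\cK$, and $\mathcal F_2$ is the range of the covariance operator. We use the following condition.

\begin{description}
\item[(M)] \emph{There are $\beta>1$ and a bounded measurable real function $b$ such that multiplication by $b$ maps $\mathcal F_\beta$ into itself and does not commute with the covariance operator of $\cK$.}
\end{description}

Section \ref{examples} verifies (M) for the Brownian sheet, the Brownian pillow, the Anderson--Darling field, integrated and Ornstein--Uhlenbeck sheets, and periodic Korobov fields. Our first result needs no moment assumption.

\begin{theorem}\label{T1}
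Assume {\rm(M)}. There is a constant $C$, depending only on $\cK$, such that for all $n,d\ge1$
\[
\Big|\,e(n,d)^2-\sum_{\bk:\ p_\bk\le1/n}p_\bk\,\Big|\le\frac{C}{\sqrt d}.
\]
\end{theorem}

\begin{theorem}\label{T2}
Assume {\rm(M)} and \eqref{mom}. For every $\e\in(0,1)$, as $d\to\infty$,
\[
\nstd(\e,d)\asymp\sqrt d\;\nall(\e,d).
\]
If moreover $\sum p_ju_j^3<\infty$, then $\nstd(\e,d)\asymp\cE^de^{2q\sqrt d}$.
\end{theorem}

We speak of the \emph{nonlattice case} if the $u_j$ do not lie in an arithmetic progression. For periodic fields we can then identify the constant, under the following condition.

\begin{description}
\item[(P)] \emph{$\cK(s,t)=\Lambda\sum_{k\in\ZZ}p_ke^{2\pi ik(s-t)}$ with $p_k=p_{-k}>0$ and $\sup_k|u_{k+1}-u_k|<\infty$. Moreover,}
\begin{equation}\label{levy}
p_ku_k=\sum_{j\in\ZZ}\nu_jp_{k+j},\qquad k\in\ZZ,
\end{equation}
\emph{for an even summable real sequence $\nu$ with $\nu_1>0$ and $\nu_j\ge0$ for $j\ne0$.}
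\end{description}

Condition (P) implies (M). It holds for the standard periodic Ornstein--Uhlenbeck sheet; see Section \ref{examples}.

\begin{theorem}\label{T3}
Assume {\rm(P)} and \eqref{mom}, and suppose that the nonlattice case holds. For every $\e\in(0,1)$,
\begin{equation}\label{ratio}
\lim_{d\to\infty}\frac{\nstd(\e,d)}{\sqrt d\;\nall(\e,d)}=\frac{2\sigma\e^2}{\phi(q/\sigma)}.
\end{equation}
The asymptotics of $\nstd$ is attained by volume sampling. If moreover $\sum p_ju_j^3<\infty$ and $8\alpha^3=\sum p_j(u_j-H)^3$, then
\begin{equation}\label{explicit}
\nstd(\e,d)=\e^2\exp\Big\{\frac{\alpha^3}{3\sigma^2}\Big(\frac{q^2}{\sigma^2}-1\Big)\Big\}\,\cE^de^{2q\sqrt d}\,(1+o(1)).
\end{equation}
\end{theorem}

\begin{remark}
The upper bounds do not use (M) or (P). In the nonlattice case, the right side of \eqref{ratio} bounds the upper limit for every field satisfying \eqref{mom}. Theorem \ref{T3} shows that this general bound is sharp.
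\end{remark}

\begin{remark}
Some condition like (M) is necessary. If the $\varphi_j$ are normalized indicators of disjoint intervals, then $\nstd=\nall$. We do not determine the constant for the Brownian sheet. We also leave open the fields whose paths integrate to zero, such as the centered Wiener and Watson fields, for which (M) fails.
\end{remark}

\begin{remark}
The factor containing $\alpha$ in \eqref{explicit} is the usual skewness correction of a quantile. By \eqref{ratio} it also occurs in $\nall$. It is absent from the constant stated in \cite{S}, where the quantile is replaced by its limit inside the exponent. We do not use that constant.
\end{remark}

The idea of the lower bounds is as follows. Multiplying a field by a random function of modulus one does not change the information contained in its values at given points. It does, however, move energy towards smaller eigenvalues. We use this to show that the spectral tail acts on every design like noise. Lemma \ref{trace} then bounds the amount of signal that $n$ noisy values can carry.

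\section{Auxiliary results}

Below, $c$ and $C$ denote positive constants that may change from line to line. They never depend on $d$, $n$ or the design. We write $\preceq$ for the order of Hermitian operators and $\circ$ for the entrywise product of matrices.

\subsection{The distribution of the eigenvalues}

The Kolmogorov--Rogozin inequality \cite[Chapter III]{P} gives
\begin{equation}\label{KR}
\sup_x\PP(x\le S_d\le x+1)\le Cd^{-1/2}.
\end{equation}
The same bound holds, with one constant, if $p$ is replaced by any distribution $p'\ge p/2$ while the values $u_j$ are kept. Put
\[
f(x)=\frac1{1+e^{-x}},\qquad \tau_d(L)=\EE f(S_d-L)=\sum_\bk p_\bk\frac{e^{-L}}{p_\bk+e^{-L}}.
\]
By \eqref{KR},
\begin{equation}\label{tau}
|\tau_d(L)-\PP(S_d\ge L)|\le Cd^{-1/2}.
\end{equation}

Now assume \eqref{mom}, and set
\[
L_d=\min\{L:\PP(S_d>L)\le\e^2\},\qquad \delta_d=\frac{\phi(q/\sigma)}{2\sigma\sqrt d},\qquad
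\mu_d(\cdot)=\delta_d^{-1}\PP(S_d-L_d\in\cdot\,).
\]
The values of $S_d$ form a locally finite set, and $L_d$ is one of them. By the central limit theorem, $L_d=dH+(2q+o(1))\sqrt d$.

By the local limit theorems of Stone \cite{St} and Gnedenko \cite[Chapter VII]{P}, the measures $\mu_d$ converge vaguely. The limit is Lebesgue measure in the nonlattice case. In the lattice case with maximal span $h$, it is $h$ times the counting measure of $h\ZZ$. By \eqref{KR}, the $\mu_d$ are uniformly bounded on unit intervals.

The number $\nall$ lies between $\#\{u_\bk<L_d\}$ and $\#\{u_\bk\le L_d\}$. These two numbers equal $\delta_de^{L_d}\int e^x\mu_d(dx)$, with the integral taken over $x<0$ and $x\le0$ respectively. Hence
\begin{equation}\label{nall}
\nall\asymp\delta_de^{L_d},\qquad\text{and}\qquad \nall\sim\delta_de^{L_d}\ \text{ in the nonlattice case}.
\end{equation}
Since $\int(f(x-y)-1_{x>0})\,dx=-y$, in the nonlattice case we also have, for fixed real $y$,
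\begin{equation}\label{tauloc}
\tau_d(L_d+y)=\e^2-(y+o(1))\delta_d .
\end{equation}
In the lattice case the same computation gives $\tau_d(L_d+y)\le\e^2-(y-C)\delta_d$ for fixed $y$ and large $d$.

\subsection{Designs and volume sampling}

Put $\psi(t)=(\sqrt{p_j}\varphi_j(t))_j\in\ell_2$ for $t\in T$. For $t\in T^d$ put $\psi(t)=\bigotimes_l\psi(t_l)$. We work in the complex space $\mathcal H=\ell_2^{\otimes d}$ with standard basis $(\mathbf e_\bk)$.

Given a design, let $P$ be the orthogonal projection onto the span of the $\psi(t^i)$, and let $\pi_\bk=\|P\mathbf e_\bk\|^2\in[0,1]$. The best linear predictor of $X(t)$ has mean square error $\Lambda^d\|(I-P)\psi(t)\|^2$. Integrating over $t$ gives
\begin{equation}\label{err}
e(\mathbf t)^2=\sum_\bk p_\bk(1-\pi_\bk).
\end{equation}
In lower bounds we may discard redundant points and assume that the $\psi(t^i)$ are linearly independent. Let $\Psi:\mathbb C^n\to\mathcal H$ have these vectors as columns. Then $K=\Psi^*\Psi$ is positive definite and $P=\Psi K^{-1}\Psi^*$.

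\emph{Volume sampling} draws the design with density proportional to $\det K$. The identity for its mean error in the next proof goes back to \cite{DRVW}; see \cite{BBC} for continuous domains. The resulting bound is a fixed-size form of the formula for determinantal designs in \cite{DKM}.

\begin{lemma}\label{volume}
If $n\ge e^L\tau_d(L)$, the mean of $e(\mathbf t)^2$ under volume sampling is at most $\tau_d(L)+e^{-L}$.
\end{lemma}

\begin{proof}
Let $s_n$ be the $n$th elementary symmetric function of the $p_\bk$. By the Cauchy--Binet formula, $\int\det K\,d\mathbf t=n!\,s_n$. Adding a point $t$ to the design multiplies $\det K$ by $\|(I-P)\psi(t)\|^2$. So the mean of $e(\mathbf t)^2$ equals $(n+1)r$, where $r=s_{n+1}/s_n$.

Let $s_n^\bk$ be the symmetric function with $p_\bk$ omitted. This sequence is log-concave in $n$, and $s_n=s_n^\bk+p_\bk s_{n-1}^\bk$. Hence $r\le s_n^\bk/s_{n-1}^\bk$, and
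\[
n=\sum_\bk\frac{p_\bk s_{n-1}^\bk}{s_n}\le\sum_\bk\frac{p_\bk}{p_\bk+r}.
\]
Comparison with $n\ge\sum p_\bk/(p_\bk+e^{-L})$ shows that $r\le e^{-L}$. Therefore
\[
(n+1)r\le r+\sum_\bk\frac{p_\bk r}{p_\bk+r}\le e^{-L}+\tau_d(L).\qedhere
\]
\end{proof}

\subsection{A trace inequality}

A \emph{correlation matrix} is a real positive semidefinite matrix with unit diagonal.

\begin{lemma}\label{trace}
Let $G\succeq0$ and $K\succ0$ be Hermitian $n\times n$ matrices. Let $R_s$ be a measurable family of correlation matrices and $m$ a probability measure. If
\[
\int G\circ R_s\circ R_s\;m(ds)\preceq K,
\]
then $\tr(GK^{-1})\le n$.
\end{lemma}

\begin{proof}
Adding $\eta I$ to both $G$ and $K$ preserves the hypothesis, so we may assume $G\succ0$. For $Y\succ0$ and a correlation matrix $R$, the Schur product theorem gives
\[
\begin{pmatrix}R\circ Y&I\\ I&R\circ Y^{-1}\end{pmatrix}
=\begin{pmatrix}R&R\\R&R\end{pmatrix}\circ\begin{pmatrix}Y&I\\I&Y^{-1}\end{pmatrix}\succeq0.
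\]
Thus $(R\circ Y)^{-1}\preceq R\circ Y^{-1}$, a case of Choi's inequality \cite{Ch}. Take $Y=R\circ G$. Since $R$ is symmetric,
\[
\tr\big[G\,(R\circ R\circ G)^{-1}\big]\le\tr\big[G\,(R\circ Y^{-1})\big]=\tr\big[(R\circ G)\,Y^{-1}\big]=n.
\]
Inversion is operator decreasing and operator convex, so $K^{-1}\preceq\int(G\circ R_s\circ R_s)^{-1}m(ds)$. The assertion follows.
\end{proof}

When all entries of $G$ equal one and $m$ is a point mass, the lemma is Vyb\'iral's inequality \cite{V} for correlation matrices. Its infinitesimal form, as $R$ tends to the all-ones matrix, is essentially Fiedler's inequality for $G\circ G^{-1}$ \cite{F}.

\section{Proof of the main results}

\subsection{A bound for every design}

\begin{proposition}\label{key}
Assume {\rm(M)}. For every $d$, every design of at most $n$ points and every real $L$,
\[
\sum_{\bk:\ u_\bk\ge L}p_\bk\pi_\bk\le C\sqrt{\frac{ne^{-L}}d}.
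\]
\end{proposition}

\begin{proof}
Let $\mathcal S=\{\bk:L\le u_\bk<L+1\}$. This set has at most $e^{L+1}$ elements. Let $\Pi$ be the coordinate projection on $\mathcal S$. It suffices to prove
\begin{equation}\label{shell}
\tr(P\Pi)\le C\sqrt{ne^L/d}.
\end{equation}
Indeed, one then multiplies by $e^{-L}$ and sums over $L,L+1,\dots$. Since $\tr(P\Pi)\le\min(n,e^{L+1})$, we may assume that $d$ is large.

\medskip\noindent\emph{Step 1. The multiplier.}
Put $b_{jk}=\int b\varphi_j\varphi_k$, and let $M_\theta$ be the matrix $(b_{jk}(p_k/p_j)^{\theta/2})_{j,k}$. By (M) and the closed graph theorem, $M_\beta$ is bounded on $\ell_2$. Rescale $b$ so that $\|M_\beta\|\le1$. Since $M_{-\beta}=M_\beta^*$, the three lines theorem gives $\|M_\theta\|\le1$ for $|\theta|\le\beta$.

Write $M=M_1$. The identity $b\varphi_k=\sum_jb_{jk}\varphi_j$ holds at every point, so
\begin{equation}\label{eig}
M^*\psi(t)=b(t)\psi(t),\qquad t\in T.
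\end{equation}
For bounded operators $A$ on $\ell_2$ define
\[
\cL(A)=MAM^*-\tfrac12M^2A-\tfrac12AM^{*2}.
\]
Then $\|\cL\|\le2$. If $\zeta$ is standard normal and $s\ge0$, then $e^{s\cL}(A)=\EE[e^{i\sqrt s\zeta M}A(e^{i\sqrt s\zeta M})^*]$. Hence $e^{s\cL}$ preserves positivity.

Let $M_l$, $1\le l\le d$, now denote $M$ acting on the $l$th factor of $\mathcal H$, and let $\LL$ be the sum of the $d$ corresponding generators. The semigroup $e^{s\LL}$ also preserves positivity. By \eqref{eig},
\begin{equation}\label{schur}
\Psi^*e^{s\LL}(A)\Psi=(\Psi^*A\Psi)\circ R_s\circ R_s,\qquad
(R_s)_{ii'}=\exp\Big\{-\frac s4\sum_{l}\big(b(t^i_l)-b(t^{i'}_l)\big)^2\Big\}.
\end{equation}
Each $R_s$ is a correlation matrix.

Fix $0<\gamma\le\min(\beta-1,1/2)$, and define
\[
\theta_k=\sum_jb_{kj}^2\Big(\frac{p_j}{p_k}-1\Big),\qquad
\theta'_k=\sum_jb_{kj}^2\Big(\Big(\frac{p_j}{p_k}\Big)^{1-\gamma}-1\Big).
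\]
Both sequences are bounded by $1$ in absolute value. Symmetry of $b_{jk}$ gives $\sum p_k\theta_k=0$ and
\begin{equation}\label{v}
v:=-\sum_kp_k\theta_k'=\frac12\sum_{j,k}b_{jk}^2\,(p_j^\gamma-p_k^\gamma)(p_j^{1-\gamma}-p_k^{1-\gamma})>0.
\end{equation}
The strict inequality is the non-commutation in (M).

For $\eta>0$ let $w$ be the diagonal operator with entries $w_k=p_k^\gamma+\eta$. We will let $\eta\to0$ at the end. From $\|M\|\le1$ and $\|M_{1\pm\gamma}\|\le1$ we get $M^*wM\preceq w$ and $MwM^*\preceq w$. Hence
\begin{equation}\label{contr}
\|w^{1/2}Mw^{-1/2}\|\le1,\qquad \|w^{-1/2}Mw^{1/2}\|\le1.
\end{equation}

\medskip\noindent\emph{Step 2. A differential inequality.}
For complex $z$ with $|z|\le2d^{-1/2}$ put
\[
a(z)=e^{-z\cL}(I),\qquad \hat a(z)=w^{-1/2}a(z)w^{1/2},\qquad
\tilde a(z)=w^{1/2}e^{-z\cL}(w^{-1})\,w^{1/2}.
\]
Conjugating the generator replaces $M$ and $M^*$ by the operators in \eqref{contr} or their adjoints. So each of $a,\hat a,\tilde a$ is the image of $I$ under $e^{-z\cL'}$, for a generator $\cL'$ of norm at most $2$. In particular, all three are analytic and equal $I+O(|z|)$, uniformly in $\eta$. For real $z$, the operators $a(z)$ and $\tilde a(z)$ are positive and invertible.

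For $0\le s\le d^{-1/2}$ define
\[
A_s=a(s)^{\otimes d},\qquad
B_s=e^{-\gamma L}\big(e^{-sv}w^{-1/2}\tilde a(s)w^{-1/2}\big)^{\otimes d}.
\]
With a dot denoting $d/ds$, these operators satisfy
\begin{equation}\label{AB}
\dot A_s+\LL A_s=0,\qquad \dot B_s+\LL B_s=-vd\,B_s.
\end{equation}
Consider their parallel sum $F_s=Z_s^{-1}$, where $Z_s=A_s^{-1}+B_s^{-1}$. We claim that
\begin{equation}\label{super}
\dot F_s+\LL F_s\preceq-vd\,F_sB_s^{-1}F_s .
\end{equation}
For any differentiable family of positive invertible operators $Z$,
\[
Z\Big(\frac d{ds}Z^{-1}+\LL Z^{-1}\Big)Z
=-\dot Z+\sum_l\Big(ZM_lZ^{-1}M_l^*Z-\tfrac12ZM_l^2-\tfrac12M_l^{*2}Z\Big).
\]
The right side is subadditive in $Z$, since the only nonlinear terms satisfy
\[
\langle x,ZM_lZ^{-1}M_l^*Zx\rangle=\sup_y\big(2\operatorname{Re}\langle y,M_l^*Zx\rangle-\langle y,Zy\rangle\big).
\]
By \eqref{AB}, it equals $0$ for $Z=A_s^{-1}$ and $-vdB_s^{-1}$ for $Z=B_s^{-1}$. This proves \eqref{super}.

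Apply $e^{s\LL}$ to \eqref{super} and integrate. Since $F_s\succeq0$ and $F_0\preceq A_0=I$, we obtain
\begin{equation}\label{integrated}
vd\int_0^{d^{-1/2}}e^{s\LL}\big(F_sB_s^{-1}F_s\big)\,ds\preceq I.
\end{equation}

\medskip\noindent\emph{Step 3. A minorant independent of $s$.}
Define
\begin{gather*}
y_1(z)=e^{-zv/2}\tilde a(z)^{1/2}\hat a(z)^{-1}w^{-1/2},\qquad
y_2(z)=e^{zv/2}\tilde a(z)^{-1/2}w^{1/2},\\
Y_z=e^{-\gamma L/2}y_1(z)^{\otimes d}+e^{\gamma L/2}y_2(z)^{\otimes d}.
\end{gather*}
The square roots are given by the power series at $I$, so $Y_z$ is analytic.

For real $s$ we have $B_s=E_s^*E_s$, where $E_s=e^{-\gamma L/2}(e^{-sv/2}\tilde a(s)^{1/2}w^{-1/2})^{\otimes d}$. Also $Y_s=E_sA_s^{-1}+E_sB_s^{-1}=E_sZ_s$. Therefore
\[
(F_sB_s^{-1}F_s)^{-1}=Z_sB_sZ_s=Y_s^*Y_s .
\]
For every vector $x$ the function $z\mapsto\|Y_zx\|^2$ is subharmonic. The Poisson kernel of a disc is at most $3$ on the concentric disc of half the radius. Hence, for $0\le s\le d^{-1/2}$,
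\[
Y_s^*Y_s\preceq N:=\frac3{2\pi}\int_0^{2\pi}Y_{z(\omega)}^*Y_{z(\omega)}\,d\omega,\qquad z(\omega)=2d^{-1/2}e^{i\omega}.
\]
The operator $N$ is bounded and invertible, and $N^{-1}\preceq F_sB_s^{-1}F_s$.

By \eqref{integrated} and \eqref{schur}, Lemma \ref{trace} applies with $G=v\sqrt d\,\Psi^*N^{-1}\Psi$ and with $m$ uniform on $[0,d^{-1/2}]$. It gives $\tr(PN^{-1})\le n/(v\sqrt d)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\tr(P\Pi)^2\le\tr(PN^{-1})\,\tr(\Pi N)\le\frac{n}{v\sqrt d}\,\tr(\Pi N).
\end{equation}

\medskip\noindent\emph{Step 4. The estimate of $\tr(\Pi N)$.}
The $k$th diagonal entries of $\hat a'(0)$ and $\tilde a'(0)$ are $-\theta_k$ and $-\theta'_{k,\eta}$, where
\[
\theta'_{k,\eta}=\sum_jb_{kj}^2\Big(\frac{p_jw_k}{p_kw_j}-1\Big).
\]
Since $w_k/w_j\le1+(p_k/p_j)^\gamma$, dominated convergence gives $\theta'_{k,\eta}\to\theta'_k$ as $\eta\to0$. Uniformly in $k$, $\eta$ and $|z|=2d^{-1/2}$,
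\begin{align*}
\|y_1(z)\mathbf e_k\|^2&\le w_k^{-1}\big(1+(2\theta_k-v-\theta'_{k,\eta})\operatorname{Re}z+C/d\big),\\
\|y_2(z)\mathbf e_k\|^2&\le w_k\big(1+(v+\theta'_{k,\eta})\operatorname{Re}z+C/d\big).
\end{align*}
Insert these bounds in the finite sum $\tr(\Pi N)$ and let $\eta\to0$. On $\mathcal S$ we have $|u_\bk-L|\le1$. So the upper limit of $\tr(\Pi N)$ is at most a constant times the supremum of the sums
\[
\sum_{\bk\in\mathcal S}\ \prod_{l=1}^d\big(1+x\vartheta_{k_l}+C/d\big),\qquad |x|\le2d^{-1/2},
\]
where $\vartheta$ is $2\theta-v-\theta'$ or $v+\theta'$.

Both choices of $\vartheta$ are bounded, and by \eqref{v} they have mean zero under $p$. Thus $p'_k=p_k(1+x\vartheta_k+C/d)/(1+C/d)$ is a probability distribution, and $p'\ge p/2$ for large $d$. On $\mathcal S$ we have $1\le e^{L+1}p_\bk$. By \eqref{KR}, each of the sums is at most
\[
e^{L+1}(1+C/d)^d\sum_{\bk\in\mathcal S}p'_\bk\le Ce^Ld^{-1/2}.
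\]
Together with \eqref{CS}, this proves \eqref{shell}.
\end{proof}

\subsection{The order of the complexity}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $L=\log n$. The sum in the theorem equals $\PP(S_d\ge L)$. By \eqref{err} and Proposition \ref{key},
\[
e(n,d)^2\ge\PP(S_d\ge L)-Cd^{-1/2}.
\]
Lemma \ref{volume} and \eqref{tau} give
\[
e(n,d)^2\le\PP(S_d\ge L)+Cd^{-1/2}+1/n.
\]
If $1/n\le(\max_jp_j)^d$, the last term is at most $Cd^{-1/2}$. Otherwise $\PP(S_d\ge L)=1$, and the upper bound is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{tauloc} and its lattice version, there is a fixed $y>0$ such that
\[
\tau_d(L_d+y)+e^{-L_d-y}\le\e^2
\]
for large $d$. In the nonlattice case every $y>0$ has this property. Lemma \ref{volume} then gives
\begin{equation}\label{upper}
\nstd\le\lceil\e^2e^{L_d+y}\rceil .
\end{equation}
Conversely, let $\log n\le L_d-y$. For large $d$, the convergence of $\mu_d$ gives $\PP(S_d\ge\log n)\ge\e^2+(y-C)\delta_d$. If the constant $y$ is large enough, Theorem \ref{T1} implies $e(n,d)>\e$.

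Hence $\nstd\asymp e^{L_d}$, and \eqref{nall} gives the first assertion. Under the third moment condition, the Berry--Esseen theorem gives $L_d=dH+2q\sqrt d+O(1)$. This proves the second assertion.
\end{proof}

\subsection{The exact constant in the periodic case}

Assume the hypotheses of Theorem \ref{T3}. We use the complex exponentials as eigenfunctions. This is a unitary change of basis within the eigenspaces, so it does not affect \eqref{err} or Proposition \ref{key}.

Fix $y,A>0$, and put
\[
g(x)=f'(x+y)1_{[-A,A]}(x),\qquad \cW=\{\bk\in\ZZ^d:|u_\bk-L_d|\le A\}.
\]
Note that $0\le g\le1$ and $\int g\le1$. The next lemma spreads the spectral mass near the cutoff $L_d$ over the tail, with asymptotically no loss.

\begin{lemma}\label{spread}
Let $\delta\in(0,1)$. For all large $d$ there are a set $\cG\subset\cW$ and a mixture $Q$ of convolution squares of even probability distributions on $\ZZ^d$ with the following properties.
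\begin{enumerate}
\item[\rm(a)] $\sum_{\bk\in\cW\setminus\cG}p_\bk\le\delta\delta_d$.
\item[\rm(b)] If $h_\bk=g(u_\bk-L_d)1_\cG(\bk)$, then
\[
(Q*(ph))_\bk\le\frac{\delta_d}{\e^2}\,p_\bk\times
\begin{cases}1+\delta,&\bk\notin\cW,\\ \delta,&\bk\in\cW.\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. Parameters.}
For a positive integer $J$ define
\[
(\mathcal Ap)_k=\sum_{0<|j|\le J}\nu_j(p_{k+j}-p_k),\qquad \chi=\mathcal Ap/p,\qquad \chi_\bk=\sum_l\chi_{k_l}.
\]
The sequence $\chi$ is bounded and has mean zero under $p$. Summing \eqref{levy} over $k$ gives $\sum_j\nu_j=H$. Therefore $\chi\to u-H$ pointwise as $J\to\infty$, and $|\chi|\le u+C$. The convergence thus holds in $L_2(p)$. In particular,
\[
V_1=\sum p_k\chi_k^2\qquad\text{and}\qquad V_2=\sum p_k\chi_ku_k
\]
both tend to $4\sigma^2$.

We have $\int_0^\infty e^{-2qx-2\sigma^2x^2}dx=\e^2/(2\sigma\phi(q/\sigma))$. So we can choose first $0<x_0<x_1$, then a small $\eta>0$, and then any sufficiently large $J$, in such a way that
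\begin{equation}\label{param}
\frac{e^{3\eta x_1}}{ZV_2\sqrt d}\le\Big(1+\frac\delta2\Big)\frac{\delta_d}{\e^2},
\qquad\text{where } Z=\int_{x_0}^{x_1}e^{-2qx-V_1x^2/2}\,dx.
\end{equation}

For small $s$, the operator $(1+s\mathcal A/2)^2$ is convolution with a finitely supported distribution $Q_s$. This $Q_s$ is the convolution square of an even distribution. Let $Q$ be the mixture of the $Q_s^{\otimes d}$ with $s=x/\sqrt d$, where $x$ has density $Z^{-1}e^{-2qx-V_1x^2/2}$ on $[x_0,x_1]$.

Let $\hat p^{\,\bk}$ be the empirical distribution of $k_1,\dots,k_d$. For a sequence $\omega_d\to0$ put
\[
\cG=\big\{\bk\in\cW:\ \chi_\bk\le(2q+\eta)\sqrt d,\ \ \|\hat p^{\,\bk}-p\|_1\le\omega_d\big\}.
\]

\medskip\noindent\emph{Step 2. Proof of {\rm(a)}.}
Split the coordinates into two halves. On $\cW$ we have $u_\bk-dH=(2q+o(1))\sqrt d$. So if $\bk\in\cW\setminus\cG$ and $d$ is large, one of the halves has one of the following two properties:
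\begin{itemize}
\item the sum of $\chi_{k_l}-u_{k_l}+H$ over that half exceeds $\eta\sqrt d/4$;
\item the empirical distribution of that half is at distance more than $\omega_d$ from $p$.
\end{itemize}
The first event has probability at most $16\eta^{-2}\|\chi-u+H\|_{L_2(p)}^2$. The second has probability $o(1)$ if $\omega_d\to0$ slowly enough. Conditionally on that half, \eqref{KR} bounds the probability of $\cW$ by $C_Ad^{-1/2}$. This proves (a) when $J$ is large enough. From now on $J$ is fixed.

\medskip\noindent\emph{Step 3. Reduction of {\rm(b)} to an occupation time.}
Fix $\bk$ and $s=x/\sqrt d$, with $x\in[x_0,x_1]$. Then
\begin{equation}\label{back}
\frac{(Q_s^{\otimes d}*(ph))_\bk}{p_\bk}=W\,\EE h_{\bk+\Delta},\qquad
W=\prod_l\frac{(Q_s*p)_{k_l}}{p_{k_l}}.
\end{equation}
Here the coordinates of $\Delta$ are independent, $|\Delta_l|\le2J$, and $\PP(\Delta_l=j)=Q_s(j)p_{k_l+j}/(Q_s*p)_{k_l}$. For $j\ne0$, uniformly in $k_l$,
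\begin{equation}\label{rates}
\frac{d}{ds}\PP(\Delta_l=j)=1_{|j|\le J}\,\nu_j\frac{p_{k_l+j}}{p_{k_l}}+O(s).
\end{equation}
We also have the uniform expansion
\begin{equation}\label{logW}
\log\frac{Q_s*p}{p}=s\chi+s^2\Big(\frac{\mathcal A^2p}{4p}-\frac{\chi^2}2\Big)+O(s^3).
\end{equation}

Let $D$ be the Hamming distance from $\bk$ to $\cG$. Then $\chi_\bk\le C\sqrt d+CD$, so $W\le\exp(C+CD/\sqrt d)$. The probability that at least $D$ coordinates of $\Delta$ are nonzero is at most $(C\sqrt d/D)^D$. Hence \eqref{back} is at most $e^{-c\sqrt d}$ if $D\ge C_1\sqrt d$, for a large constant $C_1$.

It remains to treat $D<C_1\sqrt d$. All estimates below are uniform over such $\bk$. For them $W\le C$ and $\|\hat p^{\,\bk}-p\|_1=o(1)$. Since $\sum_k(\mathcal A^2p)_k=0$, formula \eqref{logW} gives
\[
\log W=x\chi_\bk/\sqrt d-V_1x^2/2+o(1).
\]
For $a=\chi$ and for $a=u$, evenness of $\nu$ gives
\begin{equation}\label{drift}
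\sum_k\sum_{0<|j|\le J}\nu_jp_{k+j}(a_{k+j}-a_k)=-\sum_kp_k\chi_ka_k .
\end{equation}
By \eqref{rates}, the variable $\chi_{\bk+\Delta}-\chi_\bk$ therefore has mean $-(V_1x+o(1))\sqrt d$. It is a sum of independent bounded variables with total variance $O(\sqrt d)$.

If $\chi_\bk>(2q+V_1x+3\eta)\sqrt d$, Bernstein's inequality gives $\PP(\bk+\Delta\in\cG)\le e^{-c\sqrt d}$. Otherwise $\log W\le2qx+V_1x^2/2+3\eta x_1+o(1)$. Put $U_x=u_{\bk+\Delta}-L_d$. Integrating \eqref{back} over $x$, we obtain
\begin{equation}\label{occup}
\frac{(Q*(ph))_\bk}{p_\bk}\le\frac{e^{3\eta x_1}+o(1)}{Z}\int_{x_0}^{x_1}\EE g(U_x)\,dx+Ce^{-c\sqrt d}.
\end{equation}

\medskip\noindent\emph{Step 4. The occupation time.}
Let $\mu(x)$ and $\varsigma(x)^2$ be the mean and variance of $U_x$. The increments of $u$ are bounded. So \eqref{rates} and \eqref{drift} give, for a constant $V_3>0$,
\[
\mu(0)=u_\bk-L_d,\qquad \mu'(x)=-(V_2+o(1))\sqrt d,\qquad \varsigma(x)^2=(V_3+o(1))x\sqrt d .
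\]
If $|\mu(x)|>d^{1/3}$, Bernstein's inequality gives $\EE g(U_x)\le\exp(-cd^{1/6})$. For $\bk\in\cW$ this holds on all of $[x_0,x_1]$, which proves the second case of (b).

In general, the remaining values of $x$ form an interval $I_d$ of length $O(d^{-1/6})$. Choose a Schwartz function $\bar g\ge g$ whose Fourier transform has compact support and whose integral is as close to $\int g$ as we wish. To obtain one, take a continuous nonnegative function of compact support that strictly exceeds $g$ on $[-A,A]$. Then convolve it with a narrow nonnegative Schwartz kernel whose Fourier transform has compact support.

Let $\kappa(t)$ be the characteristic function of $U_x-\mu(x)$. Its summands are bounded. So there is $t_0>0$ such that, by \cite[Chapter V, Lemma 1]{P},
\[
|\kappa(t)-e^{-\varsigma^2t^2/2}|\le C\varsigma^2|t|^3e^{-\varsigma^2t^2/3},\qquad|t|\le t_0 .
\]
Next, $\PP(\Delta_l=0)\ge1/2$ and $\PP(\Delta_l=1)\ge cs$. Hence
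\[
|\kappa(t)|\le\exp\Big\{-c\sqrt d\sum_j\hat p^{\,\bk}_j\big(1-\cos t(u_{j+1}-u_j)\big)\Big\}.
\]
In the nonlattice case, the continuous function $\sum_jp_j(1-\cos t(u_{j+1}-u_j))$ has no zero other than $t=0$. Therefore $|\kappa(t)|\le e^{-c\sqrt d}$ on compact subsets of $\{|t|\ge t_0\}$. Fourier inversion now gives
\[
\EE\bar g(U_x)=\frac1{\varsigma(x)}\phi\Big(\frac{\mu(x)}{\varsigma(x)}\Big)\int\bar g+O(d^{-1/2}).
\]
On $I_d$ the function $\varsigma$ is constant up to a factor $1+o(1)$, and the error term integrates to $O(d^{-2/3})$. Changing the variable from $x$ to $\mu(x)$ gives
\[
\int_{x_0}^{x_1}\EE g(U_x)\,dx\le\frac{1+o(1)}{V_2\sqrt d}.
\]
Together with \eqref{occup} and \eqref{param}, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We show that $\nstd\sim\e^2e^{L_d}$. The upper bound is \eqref{upper}, which holds for every $y>0$ and was obtained by volume sampling.

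For the lower bound, fix $y>0$ and consider any design with $n\le\e^2e^{L_d-y}$ points. Let $x_\bk\in\mathbb C^n$ have entries $e^{2\pi i\langle\bk,t^j\rangle}$, $j=1,\dots,n$. Then
\[
K=\sum_\bk p_\bk x_\bk x_\bk^*,\qquad \pi_\bk=p_\bk\,x_\bk^*K^{-1}x_\bk.
\]
With $\cG$ and $h$ from Lemma \ref{spread}, put
\[
K'=K-(1-\delta)\sum_{\bk\in\cW}p_\bk x_\bk x_\bk^*\succeq\delta K,\qquad
G=\sum_{\bk\in\cG}p_\bk h_\bk x_\bk x_\bk^*.
\]
Convolving the weights $p_\bk h_\bk$ with an even probability distribution multiplies $G$ entrywise by a correlation matrix. Thus Lemma \ref{spread}(b) is the hypothesis of Lemma \ref{trace}, with $K$ replaced by $(1+\delta)\e^{-2}\delta_dK'$. For $a_\bk=e^{y-L_d}x_\bk^*K'^{-1}x_\bk$ we conclude that
\begin{equation}\label{abound}
\sum_{\bk\in\cG}p_\bk h_\bk a_\bk\le(1+\delta)\delta_d .
\end{equation}

Put $r_\bk=p_\bk e^{L_d-y}$. For $\bk\in\cW$ we have $K\succeq K'+(1-\delta)p_\bk x_\bk x_\bk^*$, and so
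\[
\pi_\bk\le\frac{r_\bk a_\bk}{1+(1-\delta)r_\bk a_\bk}.
\]
Using $\pi_\bk\le1$, and then concavity in $a_\bk$, we get
\[
\pi_\bk\le\delta+\frac{r_\bk a_\bk}{1+r_\bk a_\bk}
\le\delta+\frac{r_\bk}{1+r_\bk}+\frac{r_\bk}{(1+r_\bk)^2}(a_\bk-1).
\]
Here $r_\bk/(1+r_\bk)=1-f(u_\bk-L_d+y)$. On $\cG$ we also have $r_\bk/(1+r_\bk)^2=h_\bk$.

We now sum $p_\bk\pi_\bk$ over all $\bk$. On $\cG$ we use the last bound. On $\cW\setminus\cG$ and on $\{u_\bk<L_d-A\}$ we use $\pi_\bk\le1$. On $\{u_\bk>L_d+A\}$ we use Proposition \ref{key}. By \eqref{KR} and Lemma \ref{spread}(a), this gives
\[
\sum_\bk p_\bk\pi_\bk\le1-\tau_d(L_d-y)+\sum_{\bk\in\cG}p_\bk h_\bk(a_\bk-1)+C\big(e^{-A/2}+(A+1)\delta\big)\delta_d ,
\]
where $C$ does not depend on $A$ or $\delta$. The convergence of $\mu_d$ and Lemma \ref{spread}(a) give
\[
\sum_{\bk\in\cG}p_\bk h_\bk\ge\big(1-Ce^{-A}-\delta-o(1)\big)\delta_d.
\]
Combining these bounds with \eqref{abound}, \eqref{tauloc} and \eqref{err}, we obtain
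\[
e(\mathbf t)^2\ge\e^2+\big(y-Ce^{-A/2}-C(A+1)\delta-o(1)\big)\delta_d ,
\]
uniformly over the designs considered. Choose $A$ large and then $\delta$ small. It follows that $\nstd>\e^2e^{L_d-y}$ for large $d$.

So $\nstd\sim\e^2e^{L_d}$, and \eqref{ratio} follows from \eqref{nall}. Under the third moment condition, the Cram\'er--Esseen expansion for nonlattice sums \cite[Chapter VI]{P} states that, uniformly in $x$,
\[
\PP\big(S_d\le dH+2\sigma\sqrt d\,x\big)=\Phi(x)-\frac{\alpha^3}{6\sigma^3\sqrt d}(x^2-1)\phi(x)+o(d^{-1/2}).
\]
Hence $L_d=dH+2q\sqrt d+\frac{\alpha^3}{3\sigma^2}(q^2/\sigma^2-1)+o(1)$, which proves \eqref{explicit}.
\end{proof}

\section{Appendix. Examples of tensor product-type random fields}\label{examples}

In all the examples below the eigenvalues decay polynomially, so the moment conditions hold.

\subsection{Fields with a recurrence for the eigenfunctions}

Suppose that a bounded function $b$ acts on the $\varphi_j$ by a band matrix, and that the ratios $p_j/p_{j+1}$ are bounded above and away from zero. Then $b$ multiplies every $\mathcal F_\beta$ into itself. Condition (M) holds as soon as $b_{jk}\ne0$ for some pair with $p_j\ne p_k$. This covers the following fields.
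\begin{itemize}
\item \emph{The Brownian sheet.} Here $\varphi_j=\sqrt2\sin((j-\frac12)\pi t)$ and $\lambda_j^2=(\pi(j-\frac12))^{-2}$. Take $b=\cos\pi t$.
\item \emph{The Brownian pillow.} Here $\varphi_j=\sqrt2\sin j\pi t$ and $\lambda_j^2=(\pi j)^{-2}$. Take $b=\cos\pi t$.
\item \emph{The Anderson--Darling field.} Here $T=(0,1)$ and $\lambda_j^2=1/(j(j+1))$. The function $\varphi_j$ is proportional to $\sqrt{t(1-t)}P_j'(2t-1)$, where $P_j$ is the Legendre polynomial \cite{AD}. Take $b=t$.
\item \emph{Periodic fields} whose Fourier coefficients $p_k$ are positive with bounded ratios, such as Korobov fields. Take $b=\cos2\pi t$. The same choice shows that (P) implies (M).
\end{itemize}

\subsection{Integrated and Ornstein--Uhlenbeck sheets}

The covariance of the $r$-fold integrated Wiener process is the Green function of a differential operator of order $2r+2$. The covariance of the Ornstein--Uhlenbeck process is that of an operator of order $2$. In both cases $\mathcal F_2$ is a Sobolev space with boundary conditions, and it is invariant under multiplication by any nonzero $b\in C_c^\infty(0,1)$. Commutation would mean that $(b(s)-b(t))\cK(s,t)=0$. This is impossible, because $\cK>0$ on $(0,1)^2$. Thus (M) holds with $\beta=2$.

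\subsection{The periodic Ornstein--Uhlenbeck sheet}

For $r>0$, the function $h_r(t)=\cosh(r(t-\frac12))/\sinh(r/2)$ on $[0,1]$ has Fourier coefficients $c_r(k)=2r/(r^2+4\pi^2k^2)$. Let $\cK(s,t)=h_a(|s-t|)$ with $0<a\le3/2$. The value $a=1$ corresponds to the periodic Sobolev space with its standard norm.

The increments $u_{k+1}-u_k$ are nonzero and tend to zero. So they are bounded, and the nonlattice case holds. It remains to verify \eqref{levy}.

Let $r>a$. We first show that $F(x)=\cosh(rx)/\cosh(ax)$ is strictly convex on $[-\frac12,\frac12]$. We have
\[
F''/F=r^2-a^2-2a\tanh(ax)\big(r\tanh(rx)-a\tanh(ax)\big).
\]
This expression vanishes at $r=a$. Since $\tanh t+t/\cosh^2t\le3/2$ for $t\ge0$, its derivative in $r$ is at least $2r-3a\tanh(3/4)>0$.

Let $m_r(j)$ be the Fourier coefficients of $h_r/h_a$. Integration by parts gives, for $j\ne0$,
\[
m_r(j)=\frac1{4\pi^2j^2}\int_0^1(h_r/h_a)''(t)\,(1-\cos2\pi jt)\,dt>0 .
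\]
Let $1_0$ denote the unit mass at zero. Then $c_r=m_r*c_a$, and
\[
\|m_r-1_0\|_1\le3\|h_r/h_a-1\|_\infty\le C\min(r-a,1).
\]
Partial fractions give
\[
c_a(k)\log\frac{a^2+4\pi^2k^2}{4a^2}=\int_a^\infty\big(c_r(k)-c_a(k)\big)\frac{2a\,dr}{r^2-a^2}.
\]
The logarithm on the left differs from $u_k$ by a constant. Hence \eqref{levy} holds with
\[
\nu_j=\int_a^\infty m_r(j)\,\frac{2a\,dr}{r^2-a^2}>0,\qquad j\ne0,
\]
and a suitable $\nu_0$. Theorem \ref{T3} therefore applies to this field.

\end{document}
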